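\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Dulac function for Lum--Chua's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34A36, 34C05, 34C07, 34C25}
\keywords{Piecewise linear systems, limit cycles, Lum--Chua's conjecture, Dulac functions}

\begin{abstract}
Lum and Chua conjectured, and Freire, Ponce, Rodrigo, and Torres proved, that a continuous planar vector field which is affine on each side of a straight line cannot have two limit cycles. Carmona, Fern\'andez-S\'anchez, and Novaes later showed that the limit cycle is always hyperbolic and that its stability can be read from the coefficients. We derive all these facts from one identity satisfied by an explicit piecewise quadratic function. The proof is self-contained, and its only tools are an integrating factor, Green's theorem, and Liouville's formula. It needs neither the global theory of Poincar\'e half-maps nor any information about equilibria or eigenvalues.
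\end{abstract}

\maketitle

\section{Introduction}

Piecewise linear differential systems have served as models of self-sustained oscillations since the work of Andronov, Vitt, and Khaikin \cite{AVK}. Such oscillations already occur when two affine vector fields in the plane are glued continuously along a line, that is, in the system
\begin{equation}\label{s1}
\dot\x=\begin{cases}
A_L\x+\bb, & x_1\leqslant 0,\\
A_R\x+\bb, & x_1\geqslant 0.
\end{cases}
\end{equation}
Here $\x=(x_1,x_2)^T$, $\bb=(b_1,b_2)^T$, and the real $2\times2$ matrices $A_L$ and $A_R$ share their second column $(a_{12},a_{22})^T$.

By a \emph{limit cycle} we mean a nonconstant periodic orbit that is isolated among periodic orbits. It is \emph{hyperbolic} if its multiplier, the derivative of its first return map, differs from $1$. The following conjecture dates from 1991.

\medskip
\noindent\textbf{Lum--Chua's Conjecture} (\cite{LumChua}). \emph{System \eqref{s1} never has two limit cycles, and any limit cycle that it has attracts or repels.}
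\medskip

The first proof, by Freire et al.\ \cite{FPRT}, goes through the possible spectra of $A_L$ and $A_R$. Llibre et al.\ \cite{LOP} treated the case $\det A_L>0$, $\det A_R\geqslant0$ by Massera's method. The simplest complete proof known to us is due to Carmona, Fern\'andez-S\'anchez, and Novaes \cite{CFN21}, who also obtained hyperbolicity and a stability criterion. They regard the graphs of the two Poincar\'e half-maps as orbits of cubic vector fields and study how these orbits cross a hyperbola. For this they import from \cite{CF} the differential equation of a half-map, the positivity of an associated polynomial, and facts about the domain of the half-map and its behavior at the tangency point. Extensions to discontinuous systems are given in \cite{LCC,CFN23,XuYu}. In the last of these, the differential equation is obtained quickly from Liouville's formula, while the description of the domains is still taken from \cite{CF}.

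The purpose of this note is to prove the full theorem of \cite{CFN21} without that theory.

\begin{theorem}\label{main}
Put $a=a_{12}b_2-a_{22}b_1$, and suppose that system \eqref{s1} has a limit cycle $\Gamma$. Then $\Gamma$ is its only limit cycle, $\Gamma$ is hyperbolic, and $a\tr(A_L)\neq0$. The cycle is attracting if $a\tr(A_L)<0$ and repelling if $a\tr(A_L)>0$.
\end{theorem}

We use the Bendixson--Dulac method in the form developed by Cherkas \cite{Cherkas} and by Gasull and Giacomini. Our auxiliary function comes from their work: for smooth Li\'enard systems $\dot x=y-F(x)$, $\dot y=-G'(x)$, the expression $y^2-F(x)y+2G(x)$ and its derivative along orbits appear in \cite[Section~2.1]{GG13} and \cite[Section~3.2]{GG21}. The criterion in the latter reference assumes a $C^1$ system with an equilibrium at the origin, and it bounds the number of limit cycles by the number of equilibria, which for \eqref{s1} can be two. The method was extended to some piecewise smooth systems by da Cruz and Torregrosa \cite{CT}, with applications to equations $\ddot x+f_\pm(x)\dot x+x=0$.

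We add two observations. First, if $F$ and $G$ are made to vanish at the \emph{tangency point} on the switching line, rather than at an equilibrium, then Dulac's sign condition holds automatically whenever \eqref{s1} has a limit cycle. Second, every ray from that point meets the set where the function is positive in an interval, so the shape of this set need not be studied. No result of the works cited above is assumed in the proof.

Section~\ref{sec:prelim} sets up the coordinates and the auxiliary function, and Section~\ref{sec:proof} proves Theorem~\ref{main}. An example and some closing comments follow in Sections~\ref{sec:example} and~\ref{sec:conclusion}.

\section{Li\'enard form and a piecewise quadratic function}\label{sec:prelim}

\subsection{Li\'enard form}\label{sec:form}
Periodic solutions of a scalar autonomous equation are constant. If $a_{12}=0$, this applies first to $x_1$ and then to $x_2$, so there is no limit cycle. Assume therefore that $a_{12}\neq0$. In the usual coordinates $x=x_1$, $y=a_{22}x_1-a_{12}x_2-b_1$ (see \cite{CFPT}), direct substitution turns \eqref{s1} into
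\begin{equation}\label{cf}
\dot x=Tx-y,\qquad \dot y=Dx-a,
\end{equation}
where $T$ and $D$ denote the \emph{piecewise constant functions}
\[
(T,D)=\begin{cases}
(T_L,D_L)=(\tr A_L,\det A_L), & x<0,\\
(T_R,D_R)=(\tr A_R,\det A_R), & x\geqslant0.
\end{cases}
\]
The vector field $X$ of \eqref{cf} is Lipschitz, so its periodic orbits are pairwise disjoint $C^1$ Jordan curves. Off the line $\Sigma=\{x=0\}$ we have $\dv X=T$. On $\Sigma$ we have $\dot x=-y$, so orbits cross $\Sigma$ transversally, leftwards above the origin and rightwards below it. In particular, a nonconstant solution lies on $\Sigma$ for at most countably many times.

We shall use Green's theorem in this form: if a Lipschitz vector field is tangent to the boundary of a compact region bounded by finitely many disjoint $C^1$ Jordan curves, then its divergence has integral zero over the region.

We also need the classical formula for the multiplier. For a periodic orbit of period $\tau$ that meets $\Sigma$ and avoids the origin, the multiplier is
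\begin{equation}\label{mult}
e^{\Lambda},\qquad\text{where}\quad \Lambda=\int_0^\tau T(x(t))\,dt.
\end{equation}
The switching does not affect this formula. Indeed, for a passage from $(0,y_0)$ to $(0,y_1)$ through one zone in time $s$, Liouville's formula gives $dy_1/dy_0=(y_0/y_1)e^{Ts}$, and the factors $y_0/y_1$ cancel around the orbit.

\subsection{The auxiliary function}
Define
\begin{equation}\label{V}
V(x,y)=y^2-Txy+Dx^2-2ax.
\end{equation}
This function is locally Lipschitz on $\R^2$, and $V(0,y)=y^2$. Off $\Sigma$, its derivative along $X$ is
\begin{align*}
\dot V&=\bigl(2(Dx-a)-Ty\bigr)(Tx-y)+(2y-Tx)(Dx-a)\\
&=T(y^2-Txy)+Tx(Dx-a).
\end{align*}
In other words,
\begin{equation}\label{key}
\dot V=TV+aTx.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $\Gamma$ be any limit cycle of \eqref{cf}, and let $\Omega$ be the open region that it encloses.

\medskip
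\noindent\emph{Signs of the parameters.}
If $a=0$, then $X$ is positively homogeneous, and the curves $\lambda\Gamma$, $\lambda>0$, are periodic orbits accumulating on $\Gamma$. Hence $a\neq0$.

Suppose that $T$ vanishes on $\Omega\setminus\Sigma$. Then on $\overline\Omega$ the field $X$ is Hamiltonian, with $C^1$ Hamiltonian $\frac12(y^2+Dx^2)-ax$. This first integral is strictly monotone on a short segment transversal to $\Gamma$, so all orbits just inside $\Gamma$ are closed, which is again impossible. On the other hand, $\iint_\Omega T\,dx\,dy=0$ by Green's theorem. So $T$ takes both signs on $\Omega\setminus\Sigma$. This means that $\Gamma$ visits both sides of $\Sigma$ and that $T_LT_R<0$. Since $T$ and $x$ then change sign together,
\begin{equation}\label{sign}
\sgn(-aTx)=\sgn(aT_L)\neq0\qquad\text{for all } x\neq0.
\end{equation}

\medskip
\noindent\emph{Hyperbolicity and stability.}
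Follow $\Gamma$ for one period $\tau$, starting at any point $p\in\Gamma$, and put $\theta(t)=\int_0^tT(x(s))\,ds$. The number $\Lambda=\theta(\tau)$ does not depend on $p$. By \eqref{key}, the Lipschitz function $t\mapsto e^{-\theta}V$ on $[0,\tau]$ has derivative $e^{-\theta}aTx$ almost everywhere. Therefore
\begin{equation}\label{period}
\bigl(1-e^{-\Lambda}\bigr)V(p)=\int_0^\tau e^{-\theta}\,(-aTx)\,dt.
\end{equation}
By \eqref{sign}, the right-hand side is nonzero and has the sign of $aT_L$, whatever $p$ is. Choosing $p$ on $\Sigma$, where $V\geqslant0$, we find
\[
\sgn\Lambda=\sgn(aT_L).
\]
Returning to an arbitrary $p$ in \eqref{period}, we then find that $V>0$ on $\Gamma$. In particular $\Gamma$ avoids the origin, and \eqref{mult} applies. Thus $\Gamma$ is hyperbolic, attracting if $aT_L<0$ and repelling if $aT_L>0$.

\medskip
\noindent\emph{Uniqueness.}
Since $\Gamma$ visits both sides of $\Sigma$ and avoids the origin, it crosses the positive $y$-axis, and it always does so leftwards. Its winding number about the origin is therefore nonzero. Hence every limit cycle surrounds the origin.

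Suppose that there are two limit cycles. They must be nested, say $\Gamma_1$ inside $\Gamma_2$, and they bound a closed annulus $K$. For $p=(x,y)\in K$, the ray from the origin through $p$ contains points $s_1p\in\Gamma_1$ and $s_2p\in\Gamma_2$ with $0<s_1\leqslant1\leqslant s_2$. As $T$ and $D$ are constant along this ray,
\[
\frac{V(sp)}{s}=s\,(y^2-Txy+Dx^2)-2ax
\]
is an affine function of $s>0$. It is positive at $s_1$ and at $s_2$, hence at $1$. So $V>0$ on $K$, and $X/V$ is a Lipschitz vector field near $K$, tangent to $\partial K$. Green's theorem and \eqref{key} give
\[
0=\iint_K\dv\frac XV\,dx\,dy=\iint_K\frac{TV-\dot V}{V^2}\,dx\,dy=\iint_K\frac{-aTx}{V^2}\,dx\,dy,
\]
which contradicts \eqref{sign}. \qed

\section{An illustrative example}\label{sec:example}

To see what $V$ looks like, take the parameters used in \cite{CFN21}:
\[
T_L=0.4,\quad T_R=-0.3,\quad D_L=3,\quad D_R=0.1,\quad a=-0.2.
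\]
Completing the square in \eqref{V} gives
\[
V=\begin{cases}
(y-0.2x)^2+2.96x^2+0.4x, & x\leqslant0,\\
(y+0.15x)^2+0.0775x^2+0.4x, & x\geqslant0.
\end{cases}
\]
The set $\{V\leqslant0\}$ is a filled ellipse in the left half-plane, tangent to $\Sigma$ at the origin. The limit cycle observed in \cite{CFN21} avoids this set and surrounds the origin, so it encloses the whole ellipse. It is attracting because $aT_L<0$.

If $D_R$ is changed to $-0.1$, a saddle appears at $(2,-0.6)$, and the coefficient $0.0775$ becomes $-0.1225$. The set $\{V\leqslant0\}$ gains an unbounded component, whose boundary is a branch of a hyperbola in $x\geqslant160/49$. Each ray from the origin still meets $\{V>0\}$ in an interval, which is why the proof does not have to distinguish the two phase portraits.

\section{Conclusions and further directions}\label{sec:conclusion}

Theorem~\ref{main} comes from integrating identity \eqref{key} in two ways. Integration along a cycle gives hyperbolicity and stability, and integration over an annulus gives uniqueness. The determinants are absent from the remainder $aTx$, which explains why the spectra of $A_L$ and $A_R$ play no role.

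For discontinuous systems without sliding, the constant $a$ in \eqref{cf} is replaced by two values $a_L$ and $a_R$, and the limit cycle is still unique \cite{CFN23}. The function \eqref{V} remains continuous and satisfies \eqref{key} in each zone. When $T_LT_R<0$, the remainder keeps one sign if $a_La_R>0$, but it changes sign if $a_La_R<0$. We do not know whether an equally simple function covers the latter case.

\end{document}
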